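\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\del}{\partial}
\newcommand{\tkc}{$(n{-}1)$-connected}
\newcommand{\bmt}{Bianchi-Massey tensor}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[Massey tensors and rational homotopy type]{Massey tensors and the rational homotopy type of closed simply-connected manifolds}
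\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $\ell \geq 4$ we define a Massey tensor of order $\ell$, using only cochain homotopies among at most $\ell/2$ cohomology classes. We prove that, up to the action of a unipotent group, it determines the rational homotopy type of a closed \tkc{} manifold of dimension at most $(\ell{+}1)(n{-}1)+2$. This bound is sharp for every $\ell$. The case $\ell = 4$ is the classification of Crowley and Nordstr\"om, and the case $\ell = 5$ proves a conjecture of Nagy and Nordstr\"om in the larger range $6n{-}4$.

We also obtain a formality criterion in every dimension and a realisation theorem, and show that from dimension $5n{-}2$ on some dependence on choices is unavoidable.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the rational homotopy classification of closed simply-connected manifolds by tensors on their cohomology. Cohomology has rational coefficients, and differential graded algebras (DGAs) are graded commutative. For $n \geq 2$, we call a space \emph{\tkc} if it is simply-connected and $H^i = 0$ for $0 < i < n$. An algebra isomorphism $G : H^*(M) \to H^*(M')$ is \emph{realised} if it is induced by a homotopy equivalence $M'_\Q \to M_\Q$.

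Let $M$ be a closed \tkc{} $m$-manifold. If $m \leq 4n{-}2$ then $M$ is formal, by Miller \cite{Mi}. For $m \leq 5n{-}3$, Crowley and Nordstr\"om \cite[Theorem 1.2]{CN} proved that $G$ is realised if and only if it intertwines their \bmt{} $\cF$. Nagy and Nordstr\"om \cite{NN} introduced the pentagonal Massey tensor $\cP$, and proved that for $m \leq 5n{-}2$ formality is equivalent to $\cF = 0$ and $\cP = 0$. They left the classification in that range as a conjecture.

These tensors have since been compared with the operations $m_j$ of a minimal $C_\infty$-model. Fiorenza and L\^e \cite{FL} identified $\cF$ with the Harrison class of $m_3$. L\^e \cite{Le} gave a classification in all dimensions by obstruction sets built from the $m_j$ themselves, and asked how $\cP$ fits into it, in particular when $\cF \neq 0$ \cite[\S 7]{Le}. Yang and Liu \cite{YL} proved that if $\cF = 0$, then $\cP$ vanishes if and only if $m_4$ can be eliminated. With \cite{Le}, that extends the formality criterion to $m \leq 6n{-}4$. They also report a tensor of order six, and propose the construction of higher ones.

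We construct tensors of all orders and prove that they give a complete classification. No vanishing of lower-order tensors is assumed.

\subsection{Massey tensors}

Let $\cA$ be a DGA whose cohomology $H$ is an \tkc{} Poincar\'e duality algebra of dimension $m$. Let $L$ be the free graded Lie algebra on the desuspended dual of $H^{>0}$, and let $(\Lambda V, \delta)$ be its Chevalley-Eilenberg cochain algebra. Thus $\delta : V \to \Lambda^2 V$ is dual to the bracket, and $V = V_1 \oplus V_2 \oplus \cdots$ is graded by bracket length. We have $V_1 = H^{>0}$, and $V_j$ is a quotient of $(H^{>0})^{\otimes j}$ with degrees lowered by $j-1$.

A monomial $v_1 \cdots v_r$ with $v_i \in V_{j_i}$ has \emph{length} $r$, \emph{weight} $\sum j_i$ and \emph{level} $\sum (j_i - 1)$. Linear maps $V \to V$ of degree 1 are always extended to $\Lambda V$ as derivations.

\begin{defn}
\label{def:main}
A \emph{cochain choice of height $k$} on $\cA$, for $1 \leq k \leq \infty$, is a pair $c = (\del, \pi)$ where
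\begin{itemize}
\item $\del : V_{\leq k} \to V_{\leq k}$ has degree 1, maps each $V_j$ into $V_{<j}$, and $D := \delta + \del$ satisfies $D^2 = 0$;
\item $\pi : (\Lambda V_{\leq k}, D) \to \cA$ is a DGA homomorphism with $[\pi x] = x$ for all $x \in V_1$.
\end{itemize}
Let $Z_{k,\ell}$ be the space of $D$-closed elements of $\Lambda V_{\leq k}$ of degree $m$, length $\leq 3$ and level $\leq \ell - 3$. For $\ell \geq 4$ and $k = \lfloor \ell/2 \rfloor$, the \emph{Massey tensor of order $\ell$} of $c$ is
\[ \mu_c : Z_{k,\ell} \to H^m, \qquad z \mapsto [\pi z] . \]
\end{defn}

So $\mu_c$ evaluates cubic expressions that involve at most $\ell$ cohomology classes. Cochain choices exist in every height (Lemma \ref{lem:extend}). Those of height 2 are the pairs $(\alpha, \gamma)$ of \cite{CN, NN}: representatives for cohomology classes, and primitives for the quadratic relations among them. For $k = 2$ the domain of $\mu_c$ depends only on $H$. For larger $k$ it depends on $\del$ too, and when we say that $G$ \emph{intertwines} two tensors we include the condition that it identifies their domains.

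Changing $c$ changes $\mu_c$ precisely by the action of a finite-dimensional unipotent group $U_k$ that depends only on $H$ (Proposition \ref{prop:choices}). For a manifold we take $\cA$ to be the algebra of piecewise linear forms.

\subsection{Determining the rational homotopy type}

Our main result says that the $U_k$-orbit of $\mu_c$ is a complete invariant.

\begin{thm}
\label{thm:type}
Let $n \geq 2$ and $\ell \geq 4$, and let $M$, $M'$ be closed \tkc{} manifolds of dimension
\[ m \leq (\ell+1)(n-1) + 2 . \]
An isomorphism $G : H^*(M) \to H^*(M')$ is realised if and only if it intertwines the Massey tensors of order $\ell$ of some cochain choices of height $\lfloor \ell/2 \rfloor$.
\end{thm}

Every closed simply-connected manifold is covered by some $\ell$. For $\ell = 4$ we recover \cite[Theorem 1.2]{CN}, by Lemma \ref{lem:low}(ii). For $\ell = 5$ the result can be phrased using only $\cP$ and the uniform triple product $\cT$ of \cite{CN}, both of which are recalled in \S\ref{subsec:low}.

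\begin{thm}
\label{thm:penta}
An isomorphism $G$ between the cohomology algebras of closed \tkc{} manifolds of dimension $m \leq 6n{-}4$ is realised if and only if there are cochain choices $(\alpha, \gamma)$ and $(\alpha', \gamma')$ for which $G$ intertwines $\cT$ and the $H^m$-valued component of $\cP$.
\end{thm}

When $\cF = 0$ the choices can be normalised by $\cT = 0$, which makes $\cP$ unambiguous. Theorem \ref{thm:penta} therefore proves \cite[Conjecture 1.9]{NN}, with $5n{-}2$ improved to $6n{-}4$. It also treats the case $\cF \neq 0$, which is the subject of \cite[Conjecture 5.11]{NN}. Whether suitable choices exist is decided by two systems of linear equations (Remark \ref{rmk:linear}).

Both theorems rest on the next one, which has no bound on the dimension.

\begin{thm}
\label{thm:double}
Let $G$ be an isomorphism between the cohomology algebras of closed simply-connected manifolds, and let $\ell \geq 4$. Then $G$ intertwines the Massey tensors of order $\ell$ of some cochain choices of height $\lfloor \ell/2 \rfloor$ if and only if it intertwines the maps $\del$ of some cochain choices of height $\ell - 1$.
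\end{thm}

In the language of Kadeishvili \cite{Ka}, the component $V_j \to V_1$ of $\del$ is $\pm m_j$. So Poincar\'e duality lets homotopies among $k$ classes determine all the operations up to $m_{2k}$. For $k = 2$ this gives the comparison asked for in \cite{Le}, whether or not $\cF$ vanishes.

\subsection{Formality}

The first non-vanishing tensor does not depend on choices.

\begin{thm}
\label{thm:formal}
Closed simply-connected $m$-manifolds have invariants $\cF_4 = \cF, \cF_5, \cF_6, \ldots$, where $\cF_\ell : \cB_\ell(H) \to H^m$ is a linear map whose domain depends only on the cohomology algebra $H$. It is defined when $\cF_4, \ldots, \cF_{\ell-1}$ vanish, and is computed from a cochain choice of height $\lfloor \ell/2 \rfloor$. For closed \tkc{} manifolds $M$, $M'$ of dimension $m \leq (\ell{+}1)(n{-}1)+2$:
\begin{enumerate}
\item $M$ is formal if and only if $\cF_4, \ldots, \cF_\ell$ vanish.
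\item If $\cF_4, \ldots, \cF_{\ell-1}$ vanish for both $M$ and $M'$, then $G : H^*(M) \to H^*(M')$ is realised if and only if it intertwines $\cF_\ell$.
\end{enumerate}
\end{thm}

\subsection{Realisation}

The map $\del$ of a cochain choice is forced on $V_2$: if $\delta v$ is the formal product $x \cdot y$, then $\del v$ is minus the cup product $xy$. Call $\del$ \emph{admissible} if it has this form on $V_2$ and satisfies the first condition of Definition \ref{def:main}.

\begin{thm}
\label{thm:realise}
Let $k \geq 2$, let $H$ be an \tkc{} Poincar\'e duality algebra of dimension $m \leq (2k{+}2)(n{-}1)+3$, and let $\del$ be admissible on $V_{\leq k}$. A linear map $\mu : Z_{k,2k+1} \to H^m$ is the Massey tensor of a cochain choice $(\del, \pi)$ on a simply-connected rational space with cohomology $H$ if and only if $\mu$ is the identity on $H^m \subseteq V_1$ and vanishes on all elements that are exact in $(\Lambda V_{\leq k}, D)$.

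If $m \geq 5$ and $H$ is the cohomology of some closed simply-connected smooth manifold, then the space can be taken to be the rationalisation of such a manifold.
\end{thm}

For $k = 2$ this describes which \bmt s occur up to dimension $6n{-}3$, whereas \cite[Theorem 1.5]{CN} stops at $5n{-}2$. Corollary \ref{cor:intrinsic} deduces a criterion for intrinsic formality up to dimension $6n{-}4$.

\subsection{Sharpness}

In Theorem \ref{thm:type} the dimension bound cannot be raised and the height cannot be lowered. Nor can the orbit be replaced by an unambiguous tensor beyond the range of \cite{CN}.

\begin{thm}
\label{thm:sharp}
Let $n \geq 2$.
\begin{enumerate}
\item For each $\ell \geq 4$ there is a non-formal closed \tkc{} manifold of dimension $m = (\ell{+}1)(n{-}1)+3$ whose Massey tensor of order $\ell$ agrees with that of $(H,0)$ for suitable cochain choices. If $\ell = 2k+1$, then even the maps $H^m(\Lambda V_{\leq k}, D) \to H^m$ agree.
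\item There is a polynomial family $\cA_{t,u}$, $(t,u) \in \Q^2$, of models of closed \tkc{} $(5n{-}2)$-manifolds with a fixed cohomology algebra, with the following properties. $\cA_{0,0}$ is formal and $\cA_{0,1}$ is not, but for every $t \neq 0$ there is an isomorphism $\cA_{t,0} \cong \cA_{t,1}$ inducing the identity on cohomology.
\end{enumerate}
\end{thm}

By (ii), an invariant that takes values in a fixed vector space and depends continuously on the model cannot detect formality in dimension $5n{-}2$.

Several ideas in the proofs have earlier sources. Extending a homomorphism over a resolution step by step is the obstruction theory of Halperin and Stasheff \cite{HS}. The algebra $\Lambda V$ is that of the bar-cobar construction, which Yang and Liu \cite{YL} applied to $\cP$. That half of a model together with the fundamental class determines the rest is due to Kreck and Triantafillou \cite{KT}; see also \cite{FM} and \cite[Proposition 3.4]{CN}. They truncate by degree. We truncate by weight, which is what gives Theorem \ref{thm:double} in all dimensions and reduces the invariant to cubic expressions. The passage from $k$ to $2k$, and the example for Theorem \ref{thm:sharp}(i), are modelled on the work of Igusa and Orr \cite{IO} on the third homology of free nilpotent groups.

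\section{Cochain choices and Massey tensors}

This section shows that cochain choices exist, determines how the tensors depend on them, and relates the cases $\ell = 4, 5$ to earlier invariants.

Fix an \tkc{} Poincar\'e duality algebra $H$ of dimension $m$, and an isomorphism $\int : H^m \to \Q$. All DGAs denoted $\cA$ or $\cA'$ come with an identification of their cohomology with $H$. We call them \emph{equivalent} if they are joined by quasi-isomorphisms that respect the identifications. For manifolds we use $G$ to identify both cohomology algebras with $H$. Then $G$ is realised if and only if the algebras of piecewise linear forms are equivalent \cite[\S 17]{FHT}.

\subsection{Some Lie algebra cohomology}

Each $V_j$ is finite-dimensional and lies in degrees $\geq j(n-1)+1$. Hence
\begin{equation}
\label{eq:degree}
\text{a monomial of weight $w$ and length $r$ has degree at least } w(n-1) + r .
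\end{equation}
The differential $\delta$ preserves weight and raises length by 1, while any $\del$ preserves length and lowers weight. So $D$ lowers level by at least 1, and $D^2 = 0$ is equivalent to $\delta\del + \del\delta = 0$ and $\del^2 = 0$.

\begin{lem}
\label{lem:free}
\begin{enumerate}
\item Every $\delta$-closed element of $\Lambda^r V$ with $r \geq 2$ has a $\delta$-primitive in $\Lambda^{r-1}V$ with the same weights.
\item The kernel of $\delta$ on $V$ is $V_1$. If $y \in V$ and $\delta y \in \Lambda^2 V_{<j}$, then $y \in V_{\leq j}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) is the vanishing of $H^r(L; \Q)$ for a free Lie algebra. For $w \geq 2$ we have $[L_1, L_{w-1}] = L_w$, so the component $V_w \to V_1 \cdot V_{w-1}$ of $\delta$ is injective. This gives (ii).
\end{proof}

We often use the following procedure, which we call \emph{shortening}. Suppose that $z$ has length $r \geq 2$ and $Dz$ has length $\leq 2$. Then the part of $z$ of length $r$ is $\delta$-closed, so it equals some $\delta y$, and $z - Dy$ is shorter than $z$. By repetition, $z$ is congruent modulo exact elements to an element of $\Q \oplus V$. If $z$ is closed, then that element lies in $\Q \oplus V_1 = H$.

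\subsection{Existence of cochain choices}

\begin{lem}
\label{lem:extend}
Every cochain choice of finite height $k$ extends to height $k+1$, and the extension of $\del$ is unique. For a cochain choice of infinite height, $\pi$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Let $v$ run through a homogeneous basis of $V_{k+1}$. The element $\del\delta v$ is $\delta$-closed of weight $\leq k$. So it equals $-\delta u$ for some $u \in V_{\leq k}$, unique modulo $V_1$, and then $D(\delta v + u) = \del u$. Since $\delta \del u = \del^2 \delta v = 0$, we have $\del u \in V_1$. But $\pi(\del u)$ is exact, so $\del u = 0$. Thus $\delta v + u$ is closed, and there is exactly one way to adjust $u$ by an element of $V_1$ so that $\pi(\delta v + u)$ is exact. Set $\del v := u$, and let $\pi v$ be a primitive of $\pi(\delta v + u)$.

In infinite height, shortening shows that $H \to H^*(\Lambda V, D)$ is onto. Its composition with $\pi$ is the identity.
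\end{proof}

Since $(\Lambda V, D)$ is a Sullivan algebra, the lifting lemma \cite[\S 12]{FHT} transports cochain choices along equivalences. This changes neither $\del$ nor the map that $\pi$ induces on cohomology. Conversely, two DGAs that have choices of infinite height with the same $\del$ are equivalent.

The next two lemmas compare the information in $\del$ with that in $\mu_c$.

\begin{lem}
\label{lem:value}
Let $(\del, \pi)$ and $(\del, \pi')$ be cochain choices of height $j$ on $\cA$ and $\cA'$. Let $z \in \Lambda^{\leq 3} V_{<j}$ be closed, with cubic part of weight $\leq j+1$. Then $[\pi z] = [\pi' z]$.
\end{lem}

\begin{proof}
Write $z_r$ for the part of $z$ of length $r$. We have $z_3 = \delta y_2$ with $y_2 \in \Lambda^2 V$ of weight $\leq j+1$. Hence $y_2 \in \Lambda^2 V_{\leq j}$ and $\del y_2 \in \Lambda^2 V_{<j}$. The quadratic part $z_2 - \del y_2$ of $z - Dy_2$ is $\delta$-closed and lies in $\Lambda^2 V_{<j}$. By Lemma \ref{lem:free} it equals $\delta y_1$ with $y_1 \in V_{\leq j}$. Now $z - Dy_2 - Dy_1$ lies in $H$, and it equals both $[\pi z]$ and $[\pi' z]$.
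\end{proof}

\begin{lem}
\label{lem:del}
If cochain choices $c$ and $c'$ of height $k = \lfloor \ell/2 \rfloor$ have the same Massey tensor of order $\ell$, then $\del = \del'$.
\end{lem}

\begin{proof}
Suppose that $\del = \del'$ on $V_{<j}$, and let $v \in V_j$ with $j \leq k$. Both $Dv$ and $D'v$ lie in $\Lambda^{\leq 2} V_{<j}$ and are closed. Their difference $u := \del' v - \del v$ is therefore closed and linear, so it lies in $V_1$. If $h \in H$ has degree complementary to $u$, then $h \cdot Dv$ and $h \cdot D'v$ belong to $Z_{k,\ell}$, and the cup product $hu$ equals
\[ \mu_{c'}(h \cdot D'v) - \mu_{c'}(h \cdot Dv) = \mu_{c'}(h \cdot D'v) - \mu_{c}(h \cdot Dv) = 0 . \]
Poincar\'e duality gives $u = 0$.
\end{proof}

\subsection{Dependence on choices}

Let $U_k$ be the group of degree-preserving linear automorphisms $\psi$ of $V_{\leq k}$ such that $(\psi - 1)V_j \subseteq V_{<j}$ for all $j$, and such that the induced algebra automorphism commutes with $\delta$. If $c = (\del, \pi)$ is a cochain choice of height $k$, then so is $c\psi := (\psi^{-1}\del\psi, \pi\psi)$, and $\mu_{c\psi} = \mu_c \circ \psi$.

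\begin{prop}
\label{prop:choices}
Let $c$ and $c'$ be cochain choices of finite height $k$ on $\cA$. Then there is a $\psi \in U_k$ such that $\del' = \psi^{-1}\del\psi$ and $\pi'$ is homotopic to $\pi\psi$. In particular $\mu_{c'} = \mu_c \circ \psi$.
\end{prop}

\begin{proof}
Extend $c$ to infinite height, and lift $\pi'$ to $\psi : (\Lambda V_{\leq k}, D') \to (\Lambda V, D)$ with $\pi\psi \simeq \pi'$. Suppose that $\psi$ maps $V_{<j}$ into $V$. For $v \in V_j$, the element $D\psi v = \psi D'v$ has length $\leq 2$. By shortening, $\psi v$ differs from an element of $V$ by an exact term. Removing those terms changes $\psi$ on $\Lambda V_{\leq j}$ by a homotopy, and the homotopy extends to $\Lambda V_{\leq k}$. By induction we can thus assume that $\psi(V_{\leq k}) \subseteq V$.

Comparing lengths gives $\psi\delta = \delta\psi$ and $\psi\del' = \del\psi$. For $x \in V_1$, the element $\psi x$ is closed, linear and represents $x$, so $\psi x = x$. For $v \in V_j$ with $j \geq 2$, induction shows that $\delta(\psi v - v) = (\psi - 1)\delta v$ has weight $< j$. Hence $\psi v - v \in V_{<j}$ by Lemma \ref{lem:free}(ii).
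\end{proof}

\subsection{Relationship with the Bianchi-Massey and pentagonal tensors}
\label{subsec:low}

Let $\cG^r H$ be the $r$th graded symmetric power of $H$, with the unit included. Let $E$ be the kernel of the product $\cG^2 H \to H$, and write $K[\,\cdot\,]$ for the kernel of full symmetrisation. Deleting unit factors identifies $\cG^r H$ with $\Lambda^{\leq r} V_1$, and then $D$ identifies $V_2$ with $E$, up to a shift of degree. So a cochain choice of height 2 consists of $\alpha := \pi|_H$ and $\gamma := \pi|_{V_2}$, with $d\gamma = \alpha^2$ on $E$.

The DGA $\cK := (\Lambda V_{\leq 2}, D)$ depends only on $H$, and its differential lowers level by exactly 1. The closed elements of $H \otimes V_2$ form the space $K[H \otimes E]$, and the closed elements of $H \otimes \Lambda^2 V_2$ form the space $\cD$ of \cite[Definition 4.6]{NN}. On these two spaces, $z \mapsto [\pi z]$ is respectively the uniform triple product $\cT_c$ and the pentagonal tensor $\cP_c$, induced by $\alpha\gamma$ and $\alpha\gamma^2$.

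Splitting by level gives $Z_{2,4} = Z^0 \oplus Z^1$ and $Z_{2,5} = Z^0 \oplus Z^1 \oplus Z^2$, and we write $\mu^s_c$ for the restriction of $\mu_c$ to $Z^s$. Then:
\begin{itemize}
\item $\mu^0$ is the cup product.
\item $Z^1$ is the degree $m{+}1$ part of $K[\cG^2 H \otimes E]$. On the subspace $K[E \otimes E]^{m+1}$, the map $\mu_c^1$ descends to the top component of $\cF$ \cite[Remark 2.6]{CN}.
\item $\mu^2_c$ is the $H^m$-valued component of $\cP_c$.
\end{itemize}
The elements of $U_2$ are the exponentials of derivations given by degree-preserving maps $\xi : V_2 \to V_1$. They act by
\begin{equation}
\label{eq:action}
\mu^1 \mapsto \mu^1 + \mu^0 \xi, \qquad \mu^2 \mapsto \mu^2 + \mu^1 \xi + \tfrac12 \mu^0 \xi^2 ;
\end{equation}
compare \cite[Theorem 4.10]{NN}.

\begin{lem}
\label{lem:low}
Let $c$ and $c'$ be cochain choices of height 2 on $\cA$ and $\cA'$.
\begin{enumerate}
\item If $\cT_c = \cT_{c'}$ then $\mu^1_c = \mu^1_{c'}$.
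\item There is a $\psi \in U_2$ with $\mu^1_{c\psi} = \mu^1_{c'}$ if and only if the \bmt s of $\cA$ and $\cA'$ have the same top component.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Extend both choices to height 3. For $v \in V_3$, the element $u$ in the proof of Lemma \ref{lem:extend} can first be taken in $V_2$, independently of the choice. Then $\delta v + u \in K[H \otimes E]$, and $\del v = u - \cT_c(\delta v + u)$. So the two extensions have the same $\del$, and Lemma \ref{lem:value} applies with $j = 3$.

(ii) By Poincar\'e duality, the maps $\mu^0\xi : Z^1 \to H^m$ are exactly those that factor through the map $Z^1 \to H \otimes V_2$ induced by the cup product. The kernel of that map is $K[E \otimes E]^{m+1}$. Now use \eqref{eq:action}.
\end{proof}

\begin{rmk}
\label{rmk:linear}
Given $c$ and $c'$, we can test whether $\mu_{c'} = \mu_c \circ e^\xi$ on $Z_{2,5}$ for some $\xi$ as follows. First solve the linear equation $\mu^1_{c'} - \mu^1_c = \mu^0\xi$. Its solutions have the form $\xi_0 + \epsilon$, where $\mu^0 \epsilon = 0$ on $Z^1$. The derivations $\xi_0$ and $\epsilon$ commute and map $Z^2$ into $Z^1$, so $\mu^0(\xi_0 + \epsilon)^2 = \mu^0\xi_0^2$ on $Z^2$. The remaining equation from \eqref{eq:action} is therefore linear in $\epsilon$.
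\end{rmk}

\section{The rational homotopy type}

We now prove the classification, formality and realisation theorems. The main step is Proposition \ref{prop:double}, which extends a homomorphism over many weights at once. In that range the extension problem is linear, so it can be solved by duality.

\subsection{Doubling the height}

\begin{prop}
\label{prop:double}
Let $2 \leq k \leq \ell - 2$ and $\ell \leq 2k+1$. Let $(\del, \pi)$ be a cochain choice of height $\ell - 1$ on $\cA$, and let $(\del|_{V_{\leq k}}, \pi')$ be a cochain choice of height $k$ on $\cA'$. Then $\pi'$ extends to a DGA homomorphism $(\Lambda V_{\leq \ell-1}, D) \to \cA'$ if and only if $[\pi z] = [\pi' z]$ for all $z \in Z_{k,\ell}$.
\end{prop}

\begin{proof}
Necessity is Lemma \ref{lem:value} with $j = \ell - 1$. We prove sufficiency in three steps.

\smallskip
\emph{Step 1: the obstruction.} Set $B := \Lambda V_{\leq k}$ and $W := V_{k+1} \oplus \cdots \oplus V_{\ell-1}$. Since $\ell - 1 \leq 2k$, no monomial in $DW$ has two factors from $W$. So $N := B \oplus B \cdot W$ is a differential $B$-submodule of $\Lambda V_{\leq \ell-1}$. It is enough to extend $\pi'$ to a map of differential $B$-modules $N \to \cA'$, because its values on $W$ then define the required DGA homomorphism.

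Let $C := N/B \cong B \otimes W$. Let $\pi'_0 : N \to \cA'$ be the $B$-linear extension of $\pi'$ that vanishes on $W$. Then
\[ \theta := \pi'_0 D - d\pi'_0 \]
vanishes on $B$, and is a cocycle of degree 1 in $\Hom_B(C, \cA')$. If $\theta = d\eta - \eta D$, then $\pi'_0 + \eta$ is a chain map. So it suffices to show that $\theta$ is a coboundary.

\smallskip
\emph{Step 2: duality.} Extend $\int$ to a linear functional on $\cA'$ that vanishes on exact elements and in degrees other than $m$. Write $\tilde\eta : \cA' \otimes_B C \to \cA'$ for the $\cA'$-linear extension of $\eta \in \Hom_B(C, \cA')$. Then $\eta \mapsto \int \circ\, \tilde\eta$ is a chain map
\[ \Hom_B(C, \cA') \to \Hom(\cA' \otimes_B C, \Q) \]
of degree $-m$. The weight of $W$ gives a finite filtration of $C$, whose quotients are $B \otimes V_j$ with zero differential on $V_j$. For each such quotient the corresponding map is a quasi-isomorphism, by Poincar\'e duality. By the five lemma the same holds for $C$. Hence $\theta$ is a coboundary if $\int \tilde\theta(y) = 0$ for every closed $y \in \cA' \otimes_B C$ of degree $m - 1$.

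\smallskip
\emph{Step 3: representing the cycles.} By Lemma \ref{lem:extend}, $\pi'$ extends to a quasi-isomorphism $(\Lambda V, D') \to \cA'$ for some $D' = \delta + \del'$ that agrees with $D$ on $B$. The same filtration shows that
\[ X := (\Lambda V, D') \otimes_B C \longrightarrow \cA' \otimes_B C \]
is a quasi-isomorphism. As a vector space $X = \Lambda V \otimes W$. Its differential is $\delta_X + \del_X$, where $\del_X$ preserves length, while $\delta_X$ raises length by 1 and preserves total weight. Moreover, $\delta_X(a \otimes w)$ is $\delta a \otimes w$ plus terms whose $W$-factor has smaller weight than $w$.

Consider a non-zero $\delta_X$-closed element $x \in \Lambda^r V \otimes W$ of pure total weight $p$. Let $x^{\rm top} \in \Lambda^r V \otimes V_j$ be its non-zero component with the largest $j$, so that $(\delta \otimes 1) x^{\rm top} = 0$.
\begin{itemize}
\item If $r \geq 2$, then Lemma \ref{lem:free}(i) lets us remove $x^{\rm top}$ by subtracting a $\delta_X$-exact term. By descending induction on $j$, the element $x$ is $\delta_X$-exact.
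\item If $r = 1$, then $x^{\rm top} \in V_1 \otimes V_j$ by Lemma \ref{lem:free}(ii). Hence $p = j + 1 \leq \ell$.
\end{itemize}
By the first point and shortening, every class in $H^{m-1}(X)$ is represented by some $y = y_0 + y_1$ with $y_0 \in W$ and $y_1 \in V \otimes W$. Here $\delta_X y_1 = 0$, so $y_1$ has weight $\leq \ell$ by the second point. The $V$-factors of $y_1$ therefore have weight at most $\ell - k - 1 \leq k$. Thus $y$ is a closed element of the subcomplex $C \subseteq X$.

Regard $y$ as an element of $B \cdot W \subset N$. It has length $\leq 2$ and level $\leq \ell - 2$, and $z := Dy$ lies in $B$. So $z \in Z_{k,\ell}$. As $\pi'_0(y) = 0$, we have $\theta(y) = \pi' z$, and the hypothesis gives
\[ [\theta(y)] = [\pi' z] = [\pi z] = [d\pi y] = 0 . \]
By Step 2, $\theta$ is a coboundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:double}]
Suppose that $c$ and $c'$ have the same tensor of order $\ell$. Then $\del = \del'$ by Lemma \ref{lem:del}. Extend $c$ to height $\ell - 1$ and apply Proposition \ref{prop:double}. For the converse, restrict both choices to height $\lfloor \ell/2 \rfloor$ and apply Lemma \ref{lem:value} with $j = \ell - 1$.
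\end{proof}

\subsection{Classification}

It remains to see that the higher weights contribute nothing in the given range of dimensions. In $C_\infty$ terms this is the finite determinacy theorem of L\^e \cite{Le}. We include a proof, since it follows quickly from Proposition \ref{prop:double}.

\begin{prop}
\label{prop:finite}
Let $\ell \geq 4$ and $m \leq (\ell{+}1)(n{-}1)+2$. If $\cA$ and $\cA'$ have cochain choices of height $\ell - 1$ with the same $\del$, then they are equivalent.
\end{prop}

\begin{proof}
Extend the choice on $\cA$ to a choice $(\del, \pi)$ of infinite height. Suppose that $(\del|_{V_{\leq j}}, \pi')$ is a choice on $\cA'$ of height $j \geq \ell - 1$. By \eqref{eq:degree}, the cubic part of any $z \in Z_{j-1, j+2}$ has weight at most $\ell \leq j+1$. So $[\pi z] = [\pi' z]$ by Lemma \ref{lem:value}.

Since $j \geq 3$, Proposition \ref{prop:double} applies with $(j-1, j+2)$ in place of $(k, \ell)$. It extends the restriction of $\pi'$ to $\Lambda V_{<j}$ to height $j+1$, with the same $\del$. When we repeat this, the values on each $V_i$ change only finitely often. The limit is a choice of infinite height on $\cA'$ with differential $\del$.
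\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:type} and \ref{thm:penta}]
If $G$ is realised, transport any cochain choice from $M$ to $M'$. Then $G$ intertwines all the tensors. The converse in Theorem \ref{thm:type} follows from Theorem \ref{thm:double} and Proposition \ref{prop:finite}. Under the hypothesis of Theorem \ref{thm:penta}, the maps $\mu^0$ and $\mu^2$ agree by definition, and the maps $\mu^1$ agree by Lemma \ref{lem:low}(i). So Theorem \ref{thm:type} applies with $\ell = 5$.
\end{proof}

\subsection{Formality}

The DGA $(H, 0)$ has a \emph{standard} cochain choice $(\del_0, \pi_0)$ of infinite height, where $\pi_0$ vanishes on $V_{\geq 2}$ and $\del_0$ lowers weight by exactly 1. Indeed, for $k \geq 2$ one can take $u \in V_k$ in the proof of Lemma \ref{lem:extend}, and then $\pi_0(\delta v + u) = 0$. The differential $D_0 := \delta + \del_0$ lowers level by exactly 1. Call $\cA$ \emph{$j$-flat} if it has a cochain choice of height $j$ with $\del = \del_0$. Every $\cA$ is 2-flat.

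Let $\ell \geq 5$ and $k = \lfloor \ell/2 \rfloor$, and note that $k \leq \ell - 3$. Using $D_0$, split $Z_{k,\ell} = Z^0 \oplus \cdots \oplus Z^{\ell-3}$ by level.

\begin{defn}
Set $\cB_\ell(H) := Z^{\ell-3}$. A cochain choice $c$ of height $k$ is \emph{$\ell$-normalised} if $\del = \del_0$ and $\mu_c$ vanishes on $Z^s$ for $1 \leq s \leq \ell - 4$. In that case, let $\cF_\ell$ be the restriction of $\mu_c$ to $\cB_\ell(H)$. Let $\cF_4$ be the top component of the \bmt.
\end{defn}

By Lemma \ref{lem:low}(i), a choice with $\cT = 0$ is 5-normalised. So $\cF_5$ is the top component of the normalised pentagonal tensor of \cite{NN}.

\begin{lem}
\label{lem:indep}
$\cF_\ell$ is the same for all $\ell$-normalised choices on $\cA$.
\end{lem}

\begin{proof}
Let $c$ and $c'$ be two such choices. By Proposition \ref{prop:choices}, $\mu_{c'} = \mu_c \circ \psi$ for some $\psi \in U_k$ that commutes with $D_0$. Write $\log \psi = \xi_1 + \cdots + \xi_{k-1}$, where the derivation $\xi_i$ preserves length and lowers level by $i$. As $D_0$ is homogeneous, each $\xi_i$ commutes with it, and so maps $Z^s$ to $Z^{s-i}$. For $z \in Z^s$ with $1 \leq s \leq \ell - 3$, the normalisation of $c$ gives
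\[ \mu_{c'}(z) - \mu_c(z) = \sum_{r \geq 1} \frac{1}{r!} \sum_{i_1 + \cdots + i_r = s} \mu^0(\xi_{i_1} \cdots \xi_{i_r} z) , \]
where $\mu^0$ is the cup product on $Z^0$. For $s \leq \ell - 4$ the left-hand side is zero. By induction on $s$, it follows that $\mu^0 \xi_s = 0$ on $Z^s$ for all $s \leq \ell - 4$. For $s = \ell - 3$ every term on the right now vanishes, because $i_1 \leq k - 1 \leq \ell - 4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formal}]
We claim that if $\cA$ is $(\ell{-}2)$-flat then $\cF_\ell$ is defined, and that it vanishes if and only if $\cA$ is $(\ell{-}1)$-flat. For $\ell = 4$ this follows from Lemma \ref{lem:low}(ii) and Proposition \ref{prop:double}, by comparison with the standard choice on $(H,0)$.

Let $\ell \geq 5$. The tensor of the standard choice vanishes in all positive levels. So by Lemma \ref{lem:value}, a choice of height $\ell - 2$ with $\del = \del_0$ restricts to an $\ell$-normalised choice. If it has height $\ell - 1$, the same lemma gives $\cF_\ell = 0$. Conversely, if $\cF_\ell = 0$ then Proposition \ref{prop:double} shows that $\cA$ is $(\ell{-}1)$-flat. This proves the claim.

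By Lemma \ref{lem:indep} and transport of choices, $\cF_\ell$ is invariant under equivalence. Part (i) follows from the claim and Proposition \ref{prop:finite}. Part (ii) is Theorem \ref{thm:type} applied to $\ell$-normalised choices, or combined with Lemma \ref{lem:low}(ii) if $\ell = 4$.
\end{proof}

\subsection{Rational realisation}

To prove Theorem \ref{thm:realise} we kill surplus cohomology above the middle degree, much as in \cite[Proposition 3.4(i)]{CN}.

\begin{proof}[Proof of Theorem \ref{thm:realise}]
The conditions are clearly necessary. Given $\mu$ satisfying them, let $B := (\Lambda V_{\leq k}, D)$ and extend $\int \circ\, \mu$ to a linear map $\lambda : H^m(B) \to \Q$. Since $\del$ is admissible, the natural map $\iota : H \to H^*(B)$ is an algebra homomorphism. It is injective, because $\lambda\iota = \int$ and $H$ satisfies Poincar\'e duality.

Set $q := (k+1)(n-1)+1$, so that $m \leq 2q+1$. Since $V_{>k}$ lies in degrees $\geq q$, closed elements of degree $\leq q$ can be shortened within $B$. Hence $\iota$ is an isomorphism in degrees $\leq q$.

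Suppose inductively that we have enlarged $B$ and extended $\lambda$ so that $\iota$ is an isomorphism in degrees $< i$, where $i > q$. As $m - i < i$, we have
\[ H^i(B) = \iota H^i \oplus R, \qquad R := \{ x : \lambda(x \cdot H^{m-i}(B)) = 0 \} . \]
Let $B' := B \otimes \Lambda Y$, where $Y$ lies in degree $i - 1$ and $d$ maps it isomorphically to a space of representatives for $R$. Since $B^1 = 0$, this leaves the cohomology unchanged in degrees $< i$ and kills precisely $R$ in degree $i$.

To extend $\lambda$ to $H^m(B')$, we must show that it vanishes on $[dx]$ whenever $x \in B'$ has degree $m - 1$ and $dx \in B$. Since $m - 1 \leq 2i - 2$, we can write
\[ x = b + \textstyle\sum_a b_a y_a + w , \]
with $b, b_a \in B$, a basis $\{y_a\}$ of $Y$, and $w \in \Lambda^2 Y$. The coefficient of $y_a$ in $dx$ vanishes, so $d(\partial w/\partial y_a)$ is exact in $B$. As $Y \to H^i(B)$ is injective, all these partial derivatives are zero, and hence $w = 0$. Then each $b_a$ is closed, and $[dx] = \sum \pm [b_a][dy_a]$ is killed by $\lambda$, by the definition of $R$.

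The union $\cA$ of these DGAs is a simply-connected Sullivan algebra of finite type, and $\iota : H \to H^*(\cA)$ is an isomorphism. The inclusion of $\Lambda V_{\leq k}$ is a cochain choice with tensor $\mu$. We take the space to be the spatial realisation of $\cA$.

Finally, by Sullivan \cite[Theorem 13.2]{Su} and Barge \cite[Theorem 1]{Ba}, whether a simply-connected rational Poincar\'e space of dimension $\geq 5$ is the rationalisation of a closed simply-connected smooth manifold depends only on its cohomology algebra.
\end{proof}

Recall that $H$ is \emph{intrinsically formal} if every simply-connected space with cohomology $H$ is formal. We use the notation of \S\ref{subsec:low}.

\begin{cor}
\label{cor:intrinsic}
Let $H$ be an \tkc{} Poincar\'e duality algebra of dimension $m \leq 6n{-}4$.
\begin{enumerate}
\item The equivalence classes of DGAs with cohomology $H$ correspond bijectively to the orbits, under \eqref{eq:action}, of pairs of linear maps $\mu^1 : Z^1 \to H^m$ and $\mu^2 : Z^2 \to H^m$ that vanish on elements exact in $\cK$.
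\item $H$ is intrinsically formal if and only if all elements of $K[E \otimes E]^{m+1}$ and of $Z^2$ are exact in $\cK$.
\end{enumerate}
\end{cor}

\begin{proof}
The proofs of Theorems \ref{thm:type} and \ref{thm:formal} apply to any DGAs with cohomology $H$, and $H^*(\cK)$ is graded by level. So (i) follows from Theorems \ref{thm:type} and \ref{thm:realise} and Proposition \ref{prop:choices}. If the condition in (ii) holds, then $\cF_4$ and $\cF_5$ always vanish. If it fails, then (i) provides a DGA that has either $\cF_4 \neq 0$, or $\mu^1 = 0$ and $\cF_5 \neq 0$.
\end{proof}

\section{Examples}

This section proves Theorem \ref{thm:sharp}, using Lie models \cite[\S\S 23--24]{FHT}. A decomposable differential on $L$ whose quadratic part is dual to the product of $H$ dualises to an admissible map on $V$. We denote both by $\del$. The DGA $(\Lambda V, \delta + \del)$ then has cohomology $H$, and the identity is a cochain choice of infinite height. The homology of $(L, \del)$ gives the rational homotopy groups, and the purely quadratic differential $\del_0$ gives the formal space.

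In both examples $H$ is the cohomology of a connected sum of products of spheres. So all the models are realised by closed manifolds, by the theorem of Sullivan and Barge quoted above.

\subsection{The bounds on dimension and height}

Let $k = \lfloor \ell/2 \rfloor$ and $m = (\ell{+}1)(n{-}1)+3$. Let $H$ be the cohomology of the connected sum of $\ell + 1$ copies of $S^n \times S^{m-n}$. Then $L$ has generators $a_0, \ldots, a_\ell$ of degree $n-1$, generators $b_0, \ldots, b_\ell$ of degree $\ell(n-1)+1$, and a generator $g$ with $\del_0 g = \sum [a_i, b_i]$.

Set $u := [a_0, [a_1, \ldots [a_{k-1}, a_k] \ldots ]]$, and let $w$ be the similar bracket of $a_{k+1}, \ldots, a_\ell$. In the Chevalley-Eilenberg chain complex of the free Lie algebra on the $a_i$, the boundary of $a \wedge x \wedge y$ gives the relation
\[ [a,x] \wedge y \; \sim \; \pm\, a \wedge [x,y] \pm x \wedge [a,y] . \]
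Using this to remove the letters of $u$ one at a time gives $u \wedge w \sim \sum_{i \leq k} a_i \wedge T_i$. Removing those of $w$ instead gives $u \wedge w \sim -\sum_{i > k} a_i \wedge T_i$. Each $T_i$ has bracket length $\ell$, and $T_k$ is a non-zero multilinear Lie monomial. Thus $\tau := \sum_i a_i \wedge T_i$ is the boundary of a 3-chain $\sigma$, and in particular $\sum [a_i, T_i] = 0$. Every term of $\sigma$ has a factor that contains $u$ or $w$.

Define a differential on $L$ by $\del a_i = 0$, $\del b_i = T_i$ and $\del g = \del_0 g$. Its dual agrees with $\del_0$ on $V_{\leq \ell-1}$. By Lemma \ref{lem:value}, the tensor of order $\ell$ is that of the standard choice. However, in degree $\ell(n-1)$ every element of $L$ is a cycle and there are no non-zero $\del_0$-boundaries, while $T_k$ is a $\del$-boundary. So the rational homotopy groups differ from those of the formal space, and the model is not formal.

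Now let $\ell = 2k+1$. Let $z \in \Lambda V_{\leq k}$ be closed of degree $m$ and pure level $s \geq 1$. We must show that $z$ is $D$-exact in $\Lambda V$. If $s \leq 2k-2$, then $z = D_0 y$ for some $y$ of level $s + 1$. This $y$ lies in $\Lambda V_{\leq 2k}$, where $D = D_0$.

If $s \geq 2k-1$, then each monomial of $z$ has length at least 3 and weight at least $2k+2$. By \eqref{eq:degree}, equality holds in both, and only classes of degree $n$ occur. Hence $\delta z = 0$, so $z = \delta y$ for some $y \in \Lambda^2 V$ that involves only classes of degree $n$. Now $z$ is cohomologous to $-\del y$, and $\int [\del y]$ is a constant multiple of
\[ \langle y, \tau \rangle = \pm \langle z, \sigma \rangle . \]
This vanishes, because every term of $\sigma$ has a factor of bracket length $> k$. That proves Theorem \ref{thm:sharp}(i).

\subsection{The necessity of choices}

Let $H$ be the cohomology of the connected sum of $S^{2n-1} \times S^{3n-1}$ and five copies of $S^n \times S^{4n-2}$. Then $L$ has generators $a_i$, $b_i$ (for $1 \leq i \leq 5$), $e$, $f$ and $g$, of degrees $n-1$, $4n-3$, $2n-2$, $3n-2$ and $5n-3$ respectively, and
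\[ \del_0 g = \omega := [e,f] + \textstyle\sum_i [a_i, b_i] . \]
We define two derivations, each vanishing on the generators not mentioned.
\begin{itemize}
\item Let $\del_1 f := S := [a_1, [a_2, a_3]]$. By the Jacobi identity, we can choose $\del_1 b_1, \del_1 b_2, \del_1 b_3$ in the subalgebra generated by $e$ and the $a_i$ so that $\del_1 \omega = 0$.
\item Let $\xi e := [a_4, a_5]$, $\xi b_4 := \pm [a_5, f]$ and $\xi b_5 := \pm [a_4, f]$, with the signs chosen so that $\xi\omega = 0$.
\end{itemize}
Set $\del_2 := [\xi, \del_1]$. It kills $\omega$ and all generators other than the $b_i$. It maps the $b_i$ into the subalgebra generated by the $a_i$, and $\del_2 b_4 = \pm [a_5, S] \neq 0$. It follows that $[\xi, \del_0] = [\xi, \del_2] = 0$.

The derivation $\del_{t,u} := \del_0 + t\del_1 + u\del_2$ kills $\omega$, $e$ and the $a_i$. It maps $f$ and the $b_i$ into the subalgebra generated by $e$ and the $a_i$. So it is a differential, and we let $\cA_{t,u}$ be the corresponding DGA. We have
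\[ \exp(s\xi)\, \del_{t,u} \exp(-s\xi) = \del_{t,\, u+st} . \]
As $\xi$ raises bracket length, $\exp(s\xi)$ induces the identity on $H$. Taking $s = 1/t$ gives $\cA_{t,0} \cong \cA_{t,1}$ for $t \neq 0$.

Finally, $\cA_{0,0}$ is formal, and $\del_0$ vanishes on $L$ in degrees $\leq 4n-3$. On the other hand $\del_{0,1} b_4 \neq 0$, so $(L, \del_{0,1})$ has smaller homology in degree $4n-4$. Hence $\cA_{0,1}$ is not formal, which completes the proof of Theorem \ref{thm:sharp}.

\begin{thebibliography}{99}

\bibitem{Ba}
J.~Barge, \emph{Structures diff\'erentiables sur les types d'homotopie rationnelle simplement connexes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{9} (1976), 469--501.

\bibitem{CN}
D.~Crowley and J.~Nordstr\"om, \emph{The rational homotopy type of $(n{-}1)$-connected manifolds of dimension up to $5n{-}3$}, arXiv:1505.04184.

\bibitem{FHT}
Y.~F\'elix, S.~Halperin and J.-C.~Thomas, \emph{Rational homotopy theory}, Graduate Texts in Mathematics, vol.~205, Springer, 2001.

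\bibitem{FM}
M.~Fern\'andez and V.~Mu\~noz, \emph{Formality of Donaldson submanifolds}, Math. Z. \textbf{250} (2005), 149--175.

\bibitem{FL}
D.~Fiorenza and H.~V.~L\^e, \emph{Unital $C_\infty$-algebras and the real homotopy type of $(r-1)$-connected compact manifolds of dimension $\le \ell(r-1)+2$}, arXiv:2310.19506.

\bibitem{HS}
S.~Halperin and J.~Stasheff, \emph{Obstructions to homotopy equivalences}, Adv. Math. \textbf{32} (1979), 233--279.

\bibitem{IO}
K.~Igusa and K.~E.~Orr, \emph{Links, pictures and the homology of nilpotent groups}, Topology \textbf{40} (2001), 1125--1166.

\bibitem{Ka}
T.~Kadeishvili, \emph{Cohomology $C_\infty$-algebra and rational homotopy type}, Banach Center Publ. \textbf{85} (2009), 225--240.

\bibitem{KT}
M.~Kreck and G.~Triantafillou, \emph{On the classification of manifolds up to finite ambiguity}, Canad. J. Math. \textbf{43} (1991), 356--370.

\bibitem{Le}
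H.~V.~L\^e, \emph{Minimal unital cyclic $C_\infty$-algebras and the real and rational homotopy type of closed manifolds}, arXiv:2603.01219.

\bibitem{Mi}
T.~J.~Miller, \emph{On the formality of $k-1$ connected compact manifolds of dimension less than or equal to $4k-2$}, Illinois J. Math. \textbf{23} (1979), 253--258.

\bibitem{NN}
Cs.~Nagy and J.~Nordstr\"om, \emph{Rational homotopy and simply-connected 8-manifolds}, arXiv:2105.13660.

\bibitem{Su}
D.~Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES \textbf{47} (1977), 269--331.

\bibitem{YL}
C.~Yang and X.~Liu, \emph{The pentagonal tensor and the fourth obstruction to formality}, arXiv:2611.34315.

\end{thebibliography}

\end{document}
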